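\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\dd{\mathrm{d}}

\title{The number of absorbed particles in branching Brownian motion with drift: a short proof by renewal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a dyadic branching Brownian motion with branching rate $\beta$ and drift $\mu\ge\sqrt{2\beta}$, absorbed at the origin. Berestycki, Brunet, Harris and Mi\l{}o\'s proved that the total number of absorbed particles equals $n$ with probability asymptotic to $C s_0^{-n}n^{-3/2}$, and they identified $s_0$ and $C$ through the KPP travelling wave equation. Their proof rests on analytic continuation and singularity analysis. We give a short proof of their whole theorem in which the generating function is only evaluated at real points. The main observation is that the coefficients of its second derivative solve a renewal equation.
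\end{abstract}

\section{Introduction}

Start one particle at $x\ge0$. It follows a Brownian motion with drift $\mu\in\R$, and at rate $\beta>0$ it is replaced by two particles, which go on independently under the same rules. A particle that touches $0$ is absorbed. We denote the law of this system by $\P^x$, and the total number of particles ever absorbed by $K$ (this is $K(\infty)$ in \cite{BBHM}).

The model goes back to Kesten \cite{Kesten}. Following \cite{BBHM}, one distinguishes three ranges of the drift.
\begin{description}
\item[Regime A,] $\mu\le-\sqrt{2\beta}$. The population dies out. Maillard \cite{Maillard} found the tail of $K$, which is heavy.
\item[Regime B,] $|\mu|<\sqrt{2\beta}$. The population may survive, and then $K=\infty$. Corre \cite{Corre} studied the law of $K$ on the extinction event, here and in regime C.
\item[Regime C,] $\mu\ge\sqrt{2\beta}$. The surviving particles escape from the barrier, and $K$ is finite.
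\end{description}
This note deals with regime C.

\subsection{The tail of $K$ in regime C}

For $s\ge0$ and $x\ge0$ put
\[
\omega_s(x):=\E^x\big[s^K\big],\qquad p_n(x):=\P^x[K=n],
\]
so that $\omega_s(0)=s$. A prime on $\omega_s$ is a derivative in $x$. The following is Theorem~1 of Berestycki, Brunet, Harris and Mi\l{}o\'s \cite{BBHM}.

\begin{thm}\label{main}
Let $\mu\ge\sqrt{2\beta}$. There is a number $s_0\in(1,\infty)$, determined by $\mu/\sqrt\beta$, with the following properties.
\begin{enumerate}
\item If $0\le s\le s_0$, then $\omega_s(x)<\infty$ for every $x\ge0$.
\item If $s>s_0$, then $\omega_s(x)=\infty$ for every $x>0$.
\item The function $\omega_s$ is strictly increasing if $0\le s<1$ and strictly decreasing if $1<s\le s_0$. In both cases it tends to $1$ at infinity. Moreover $\omega_{s_0}'(0)=0$.
\item For every $x>0$ we have $\omega_{s_0}'(x)<0$ and
\begin{equation}\label{tail}
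p_n(x)\sim\frac{-\omega_{s_0}'(x)}{2s_0^n\,n^{3/2}\sqrt{\pi\beta(s_0-1)}}\qquad\text{as }n\to\infty.
\end{equation}
\end{enumerate}
\end{thm}

\subsection{Earlier proofs and the renewal approach}

The hard part is \eqref{tail}. The proof in \cite{BBHM}, modelled on \cite{Maillard}, has three stages. First, $s\mapsto\omega_s(x)$ is continued to a slit complex neighbourhood of $s_0$ by inverting $\omega_{s_0}$ near its critical point. Next, other singularities on the circle $|s|=s_0$ are excluded by two applications of a continuation theorem for complex differential equations. Finally, the transfer theorem of Flajolet and Odlyzko \cite{FO} is applied. The related local estimates of Corre \cite{Corre} and of Lalley and Zheng \cite{LZ} also use singularity analysis. Tauberian theorems appear in this literature too, for instance in \cite[Section 4]{Maillard}, but there they estimate sums of the $p_n(x)$ and not individual terms.

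We replace the three stages by one identity. Fix $x>0$ and set
\begin{equation}\label{defs}
F(s):=\omega_s(x),\qquad a(s):=\omega_s'(0),\qquad
Q(s):=\frac{F(s)-1}{s-1},\qquad D(s):=\Big(\frac{a(s)}{s-1}\Big)^2,
\end{equation}
with $Q$ and $D$ defined by continuity at $s=1$. Primes on these functions are derivatives in $s$. The chain rule will give
\begin{equation}\label{key}
D\,F''=2\beta\big[(sQ)'-Q^2\big]\qquad\text{on }[0,s_0).
\end{equation}
We shall see that $D(s_0)=0$ and that all the Taylor coefficients of $D$, except the constant one, are non-positive. Hence \eqref{key} is a renewal equation. It shows that a \emph{single} coefficient of $F''(s_0z)$ is asymptotic to a multiple of a \emph{partial sum} of non-negative terms, and this partial sum can be estimated from real values of $z$.

To our knowledge this use of \eqref{key} is new. Several of the preliminary steps are borrowed, and we reprove them. The semigroup property \eqref{semi} is due to Neveu \cite{Neveu}, and equation \eqref{odea} is in Maillard \cite{Maillard}. Lemma~\ref{comp} (for exact solutions), the integral formula for $a$, and the leftward extension in Lemma~\ref{s0} come from \cite{BBHM}. This part also becomes shorter: one explicit supersolution gives $s_0\ge5/4$ in the whole of regime C, and the convexity of $a$ gives the monotonicity.

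Apart from standard facts on Brownian motion and the branching property, we use two classical results.
\begin{description}
\item[Renewal theorem] (\cite{EFP}; \cite[Vol.~I, Chapter XIII]{Feller}). Let $f(z)=\sum_{n\ge1}f_nz^n$ be a probability generating function with $f_1>0$ and finite mean $m$. Then the coefficients of $1/(1-f(z))$ converge to $1/m$.
\item[Karamata's theorem] (\cite[Vol.~II, Section XIII.5, Theorem 5]{Feller}). If $g_n\ge0$ and $\sum_n g_nz^n\sim c(1-z)^{-1/2}$ as $z\uparrow1$, with $c>0$, then $g_0+\dots+g_n\sim2c\sqrt{n/\pi}$.
\end{description}

\section{Proofs}

We assume $\mu\ge\sqrt{2\beta}$ throughout. In Section~\ref{S1} we construct $s_0$ and obtain part 1 of the theorem. Part 3 is proved in Section~\ref{S2}, and parts 2 and 4 in Section~\ref{S3}.

\subsection{Proofs concerning $s_0$}\label{S1}

Put $\gamma=\sqrt{\mu^2+2\beta}$, $\lambda=\gamma+\mu$ and $\kappa=\gamma-\mu>0$. Let $B$ be a Brownian motion with drift $\mu$ started at $x$, and let $\tau$ be its hitting time of $0$. For measurable $w\ge0$ define
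\begin{align}
T_sw(x)&:=\E\Big[se^{-\beta\tau}+\int_0^\tau\beta e^{-\beta t}w(B_t)^2\,\dd t\Big]\notag\\
&\phantom{:}=se^{-\lambda x}+\frac\beta\gamma\int_0^\infty e^{\mu(y-x)}\big(e^{-\gamma|x-y|}-e^{-\gamma(x+y)}\big)w(y)^2\,\dd y.\label{T}
\end{align}
The second line is the usual formula for the resolvent of $B$ killed at $0$. The initial particle is absorbed before it branches with probability $e^{-\lambda x}$, so
\begin{equation}\label{p1}
p_1(x)\ge e^{-\lambda x}>0.
\end{equation}

Conditioning on the first branching gives $\omega_s=T_s\omega_s$. Suppose that $\omega_s$ is bounded. Then \eqref{T} shows that it is continuous, and hence that it is $C^2$ on $[0,\infty)$. Differentiating \eqref{T}, we get
\begin{gather}
\tfrac12\omega_s''+\mu\omega_s'+\beta(\omega_s^2-\omega_s)=0,\label{kpp}\\
a(s)=\omega_s'(0)=-\lambda s+2\beta\int_0^\infty e^{-\kappa y}\omega_s(y)^2\,\dd y.\label{aint}
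\end{gather}

\begin{lem}\label{comp}
If $v:[0,\infty)\to[1,\infty)$ is $C^2$ and $\frac12v''+\mu v'+\beta(v^2-v)\le0$, then $\omega_{v(0)}\le v$.
\end{lem}

\begin{proof}
Let $s=v(0)$. By It\^o's formula,
\[
e^{-\beta(t\wedge\tau)}v(B_{t\wedge\tau})+\int_0^{t\wedge\tau}\beta e^{-\beta r}v(B_r)^2\,\dd r
\]
is a non-negative local supermartingale, so Fatou's lemma gives $T_sv\le v$. Let $K_j$ count the absorbed particles in the first $j$ generations, and let $w_j(x)=\E^x[s^{K_j}]$. Then $w_0=1\le v$ and $w_{j+1}=T_sw_j$. As $T_s$ is monotone, $w_j\le v$ for all $j$. Finally $w_j\uparrow\omega_s$.
\end{proof}

We now define
\[
S:=\{s\ge1:\ \omega_s(x)\le s\text{ for all }x\ge0\},\qquad s_0:=\sup S.
\]
Multiplying space by $\sqrt\beta$ and time by $\beta$ changes $(\mu,\beta)$ into $(\mu/\sqrt\beta,1)$ and does not change $K$. So $s_0$ depends only on $\mu/\sqrt\beta$.

\begin{lem}\label{s0}
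We have $5/4\le s_0<\infty$, $s_0\in S$ and $a(s_0)=0$.
\end{lem}

\begin{proof}
Write $y=e^{-\mu x}$ and take $v(x)=1+y/2-y^2/4$, so that $1\le v\le v(0)=5/4$. Then
\[
\tfrac12v''+\mu v'=-\frac{\mu^2y}4\le-\frac{\beta y}2,\qquad
v^2-v=(v-1)+(v-1)^2\le\frac y2.
\]
By Lemma~\ref{comp}, $5/4\in S$. In particular $K<\infty$ almost surely.

If $s\in S$, then $\omega_s$ is largest at $0$, so $a(s)\le0$. By \eqref{p1} and \eqref{aint} we also have $a(s)\ge-\lambda s+2\beta s^2/(\kappa+2\lambda)$. Hence $S$ is bounded, and $s_0\in S$ by monotone convergence.

Suppose that $a(s_0)<0$. For small $\epsilon>0$ we can extend $\omega_{s_0}$ to a solution of \eqref{kpp} on $[-\epsilon,\infty)$ that is strictly decreasing on $[-\epsilon,0]$. The function $v(x)=\omega_{s_0}(x-\epsilon)$ satisfies $1\le v\le v(0)$ and $v(0)>s_0$. Lemma~\ref{comp} then gives $v(0)\in S$, a contradiction.
\end{proof}

For $s\in[0,s_0]$ we now have $\omega_s\le\omega_{s_0}\le s_0$. This proves part 1, and shows that \eqref{kpp} and \eqref{aint} hold for all these $s$.

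\subsection{Proofs concerning $x\mapsto\omega_s(x)$}\label{S2}

Substitute $\omega_s(y)=\sum_np_n(y)s^n$ in \eqref{aint}. By Tonelli's theorem and \eqref{p1},
\begin{equation}\label{aser}
a(s)=\sum_{n\ge0}a_ns^n\quad\text{on }[0,s_0],\qquad\text{with }a_n\ge0\text{ for }n\ne1\text{ and }a_2>0.
\end{equation}
So $a$ is continuous and strictly convex on $[0,s_0]$. It vanishes at $s_0$, and also at $1$ because $\omega_1\equiv1$. Therefore
\begin{equation}\label{sign}
a>0\ \text{ on }[0,1),\qquad a<0\ \text{ on }(1,s_0).
\end{equation}

Now start the process at $x+h$ and stop each particle when it first reaches $h$. The number of stopped particles has the law of $K$ under $\P^x$. By the branching property at a stopping line \cite{Chauvin}, they start independent processes of law $\P^h$. Hence
\begin{equation}\label{semi}
\omega_s(x+h)=\omega_{\omega_s(h)}(x),\qquad s\in[0,s_0],\quad x,h\ge0.
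\end{equation}
Differentiating in $x$ at $x=0$ gives
\begin{equation}\label{back}
\omega_s'(h)=a\big(\omega_s(h)\big),\qquad s\in[0,s_0],\quad h\ge0.
\end{equation}

\begin{proof}[Proof of part 3]
We know from Lemma~\ref{s0} that $\omega_{s_0}'(0)=0$. If $s<1$, then $\omega_s<1$ by \eqref{p1}, so $\omega_s'>0$ by \eqref{sign} and \eqref{back}.

If $1<s\le s_0$, then $1<\omega_s\le s_0$, so $\omega_s'\le0$. Since $\omega_{s_0}''(0)=-2\beta(s_0^2-s_0)<0$, it follows that $\omega_s(x)\le\omega_{s_0}(x)<s_0$ for all $x>0$. Using \eqref{sign} and \eqref{back} again, we get $\omega_s'(x)<0$ for all $x>0$.

In both cases $\omega_s$ has a limit $\ell<s_0$ at infinity, and $\omega_s'$ tends to $a(\ell)$. This forces $a(\ell)=0$, that is, $\ell=1$.
\end{proof}

\subsection{Proof of the tail estimate}\label{S3}

Fix $x>0$, recall the notation \eqref{defs}, and put $A:=-\omega_{s_0}'(x)$. We have just seen that $A>0$. Note that
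\[
Q(s)=\sum_{n\ge0}\P^x[K>n]\,s^n,\qquad Q(s_0)=\frac{F(s_0)-1}{s_0-1}\le1.
\]

We first derive the differential identities, for $s\in[0,s_0)$. Differentiating \eqref{back} at $h=0$ gives $\omega_s''(0)=a'(s)a(s)$, so \eqref{kpp} at the origin reads
\begin{equation}\label{odea}
(a^2)'=-4\mu a-4\beta(s^2-s).
\end{equation}
Next, \eqref{semi} says that $\omega_s(x+h)=F(\omega_s(h))$. Differentiating at $h=0$ and using \eqref{back}, we find
\begin{equation}\label{fwd}
a(F)=aF'.
\end{equation}
Now apply $\frac12\partial_h^2+\mu\partial_h$ at $h=0$ to the same relation. Both $h\mapsto\omega_s(x+h)$ and $h\mapsto\omega_s(h)$ solve \eqref{kpp}, so
\[
-\beta(F^2-F)=\tfrac12a^2F''-\beta(s^2-s)F'.
\]
Substituting $F=1+(s-1)Q$ gives
\[
(s^2-s)F'-(F^2-F)=(s-1)^2\big[Q+sQ'-Q^2\big],
\]
and \eqref{key} follows on dividing by $(s-1)^2$.

As $s\uparrow s_0$, the right-hand side of \eqref{odea} tends to $-4\beta s_0(s_0-1)$. Since $a(s_0)=0$ and $a<0$ on $(1,s_0)$, we obtain
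\begin{equation}\label{sqrt}
a(s_0z)\sim-2s_0\sqrt{\beta(s_0-1)(1-z)}\qquad\text{as }z\uparrow1.
\end{equation}

The estimate \eqref{tail} will follow from two lemmas, one for each side of \eqref{key}.

\begin{lem}\label{renewal}
For $0\le z<1$ we have $1/D(s_0z)=\sum_{n\ge0}u_nz^n$, where
\[
u_n\to u_\infty:=\frac{s_0-1}{4\beta s_0^2}\qquad\text{as }n\to\infty.
\]
\end{lem}

\begin{lem}\label{tauber}
Let $g_n=(n+1)s_0^n\,\P^x[K>n]$ be the coefficient of $z^n$ in $(sQ)'$ at $s=s_0z$. Then
\[
G_n:=g_0+\dots+g_n\sim\frac{A}{(s_0-1)^{3/2}}\sqrt{\frac n{\pi\beta}}\qquad\text{as }n\to\infty.
\]
\end{lem}

\begin{proof}[Proof of parts 4 and 2]
The coefficients of $Q(s_0z)^2$ are non-negative with sum at most $1$, and the sequence $(u_n)$ is bounded. Put $s=s_0z$ in \eqref{key}, divide by $D(s_0z)$ and compare the coefficients of $z^n$:
\[
(n+1)(n+2)\,s_0^n\,p_{n+2}(x)=2\beta\sum_{k=0}^nu_{n-k}\,g_k+O(1).
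\]
Given $\epsilon>0$, choose $M$ such that $|u_j-u_\infty|\le\epsilon$ for $j\ge M$. As $g_k\ge0$, we have for $n\ge M$
\[
\Big|\sum_{k=0}^nu_{n-k}\,g_k-u_\infty G_n\Big|\le\epsilon\,G_n+(G_n-G_{n-M})\sup_j|u_j-u_\infty|.
\]
By Lemma~\ref{tauber}, $G_n\to\infty$ and $G_n-G_{n-M}=o(G_n)$. Therefore
\[
n^2s_0^n\,p_{n+2}(x)\sim2\beta u_\infty G_n\sim\frac{A\sqrt n}{2s_0^2\sqrt{\pi\beta(s_0-1)}},
\]
which is \eqref{tail}. Since $A>0$, the series $\sum_np_n(x)s^n$ diverges for $s>s_0$, which is part 2.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{renewal}]
The function $a^2$ has a double zero at $1$, so Taylor's formula gives
\[
D(s)=\int_0^1(1-t)\,(a^2)''(1-t+ts)\,\dd t,\qquad0\le s<s_0.
\]
By \eqref{odea}, $(a^2)''(y)=4\beta-8\beta y-4\mu a'(y)$. In view of \eqref{aser} and $\mu>0$, this has the form $c_0-\sum_{k\ge1}c_ky^k$ with $c_k\ge0$ for $k\ge1$ and $c_1>0$. Each $(1-t+ts)^k$ is a polynomial in $s$ with non-negative coefficients. By Tonelli's theorem,
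\[
D(s)=d_0-\sum_{n\ge1}d_ns^n\quad\text{on }[0,s_0),\qquad\text{with }d_n\ge0\text{ for }n\ge1\text{ and }d_1>0.
\]
On the other hand, \eqref{sqrt} gives
\begin{equation}\label{Dlim}
D(s_0z)\sim\frac{1-z}{u_\infty}\qquad\text{as }z\uparrow1.
\end{equation}
In particular $d_0=\sum_{n\ge1}d_ns_0^n>0$. Thus $D(s_0z)=d_0(1-f(z))$, where $f$ is the generating function of the probability distribution $f_n=d_ns_0^n/d_0$, $n\ge1$. We have $f_1>0$, and by \eqref{Dlim} the mean is
\[
m=\lim_{z\uparrow1}\frac{1-f(z)}{1-z}=\frac1{d_0u_\infty}.
\]
The renewal theorem gives $u_n\to1/(d_0m)=u_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tauber}]
As $s\uparrow s_0$, we have $a(F(s))\to a(F(s_0))=-A$ by \eqref{back}. So \eqref{fwd} and \eqref{sqrt} give
\[
F'(s_0z)\sim\frac{A}{2s_0\sqrt{\beta(s_0-1)(1-z)}}\qquad\text{as }z\uparrow1.
\]
Now $(sQ)'=(sF'-Q)/(s-1)$, and $Q$ is bounded on $[0,s_0]$. Hence
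\[
\sum_{n\ge0}g_nz^n\sim\frac{A}{2\sqrt\beta\,(s_0-1)^{3/2}}\,(1-z)^{-1/2}\qquad\text{as }z\uparrow1,
\]
and Karamata's theorem concludes the proof.
\end{proof}

\end{document}
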